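\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\T{\mathbf{T}}
\def\E{\mathbf{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Maximal functions and Hilbert transforms along Lipschitz vector fields: high and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the best constants in the conjectures of Zygmund and Stein on Lipschitz vector fields in $\R^n$ grow at least exponentially in $n$, on every $L^p$ with $1<p<\infty$. On an infinite-dimensional Hilbert space with a nondegenerate Gaussian measure, both conjectures fail for a smooth vector field and bounded functions. We also prove that Stein's conjecture in dimension $n+1$ implies Zygmund's conjecture in dimension $n$.
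\end{abstract}

\section{Statement of the main result}

For a Lipschitz unit vector field $v:\R^n\to S^{n-1}$, let
\begin{align*}
M_vf(x)&:=\sup_{0<r\le 1}\frac1{2r}\int_{-r}^r|f(x+tv(x))|\,dt,\\
H_vf(x)&:=\mathrm{p.v.}\int_{-1}^1f(x+tv(x))\,\frac{dt}{t}.
\end{align*}
Denote by $Z_p(n,\epsilon)$ and $S_p(n,\epsilon)$ the suprema of the $L^p\to L^{p,\infty}$ norms of $M_v$ and of $H_v$ over all $v$ with $\Lip(v)\le\epsilon$. Operator norms are tested on complex-valued functions in $C_c^\infty$. The conjectures of Zygmund and Stein (see \cite{LL} for the plane) ask, in dimension $n$, whether $Z_2(n,\epsilon)$ and $S_2(n,\epsilon)$ are finite for some $\epsilon>0$. Our main result shows that neither conjecture has a dimension-free form, however small $\epsilon$ is taken.

\begin{thm}[Main Theorem]\label{main}
Let $1<p<\infty$ and $1<A<p/(p-1)$. There is $c=c(p,A)>0$ such that for all $n\ge2$ and all $\epsilon>0$,
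\begin{equation}
Z_p(n,\epsilon)\ge cA^n\qquad\text{and}\qquad S_p(n,\epsilon)\ge cA^n .
\end{equation}
Moreover,
\begin{equation}\label{strong}
\sup_{\Lip(v)\le\epsilon}\|M_v\|_{L^p(\R^n)\to L^p(\R^n)}\ge\Big(\frac p{p-1}\Big)^n .
\end{equation}
All three bounds remain true if only smooth vector fields are admitted.
\end{thm}

By scaling, it makes no difference whether we shrink $\epsilon$ or shorten the segments. Hence the growth cannot be removed by using segments whose length depends on $n$.

The Main Theorem should be compared with the recent solution of both conjectures in the plane, for the Hilbert transform in \cite{OAI} and for the maximal function in \cite{Lo}.

\begin{thm}[\cite{OAI}, \cite{Lo}]
There is $\epsilon>0$ such that $M_v$ and $H_v$ are bounded on $L^2(\R^2)$, uniformly over all unit vector fields with $\Lip(v)\le\epsilon$.
\end{thm}

Long \cite{Lo} also treats fields of hyperplanes in all dimensions. Real analytic vector fields had been handled by Bourgain \cite{Bo3} and by Stein and Street \cite{SS}, with constants depending on the field. We refer to \cite{DP} for a survey.

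Let us explain why one might have expected bounds independent of $n$. Stein \cite{St} and Bourgain \cite{Bo2} proved such bounds for the maximal functions over balls and, on $L^2$, over symmetric convex bodies. For our operators, constant fields obviously give bounds independent of $n$. So do the one-variable fields $(1,u(x_1))$, in the case of the Hilbert transform on $L^2$. Indeed, a partial Fourier transform reduces that operator to Carleson's operator on the line, an observation of Coifman and El Kohen that is presented in \cite{BT} and \cite[Section 1]{Guo}. The closest lower bound that we know of is the growth of order $\log n$ for the Hilbert transform along the moment curve in $\R^n$, which follows from \cite{Pa}.

The same construction shows that in infinite dimensions even the qualitative statements are false.

\begin{thm}\label{gauss}
Let $\gamma$ be a nondegenerate Gaussian measure on an infinite-dimensional separable real Hilbert space $X$, and let $\epsilon>0$. There are a $C^\infty$ unit vector field $v$ on $X$ with $\Lip(v)\le\epsilon$, an open set $U$ with $\gamma(U)<\epsilon$, and a Borel function $f$ with $|f|\le1$, such that for $\gamma$-almost every $x$:

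\smallskip
i) $\displaystyle\limsup_{r\to0}\frac1{2r}\int_{-r}^r\one_U(x+tv(x))\,dt=1$;

\smallskip
ii) $\displaystyle\lim_{r\to0}\int_{r<|t|<1}f(x+tv(x))\,\frac{dt}t$ does not exist.
\end{thm}

For averages over balls, the density theorem can fail for a Gaussian measure (Preiss \cite{Pr}), but it holds if the eigenvalues of the covariance decay fast enough (Ti\v ser \cite{Ti}). In Theorem \ref{gauss} no rate of decay helps.

The bound for $S_p$ in the Main Theorem comes from the following relation between the two conjectures. It holds for arbitrary Lipschitz fields.

\begin{thm}\label{implies}
Let $1<p<\infty$ and $n\ge 1$, and let $v$ be a unit vector field on $\R^n$ with $\Lip(v)<\epsilon$. Then
\[
\|M_v\|_{L^p\to L^{p,\infty}}\le S_p(n+1,\epsilon).
\]
If $v$ is smooth, only smooth fields are needed on the right hand side. In particular, Stein's conjecture in $\R^{n+1}$ implies Zygmund's conjecture in $\R^n$.
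\end{thm}

In finite dimensions the growth is also visible on indicator functions at a fixed level.

\begin{thm}\label{halo}
For all $n\ge2$ and $\epsilon>0$ there are a smooth unit vector field $v$ on $\R^n$ with $\Lip(v)\le\epsilon$ and a nonempty bounded open set $U$ such that
\[
|\{M_v\one_U>1/2\}|\ge\tfrac14e^{\sqrt n/10}|U|.
\]
\end{thm}

\begin{rem}
We do not decide whether $Z_2(n,\epsilon)$ or $S_2(n,\epsilon)$ is finite for a fixed $n\ge3$. What is settled here, in the negative, is the dimension-free and the infinite-dimensional form of each conjecture. We do not know a place where these two forms were asked in print.
\end{rem}

Finally, let us describe the ingredients. The operator $M_v$ has only one free parameter, the radius. We make this single parameter carry $n$ separate choices, by letting the speed of each coordinate depend on the preceding coordinates. In this way $M_v$ reproduces a product of $n$ martingale maximal functions. Martingales are placed on the circle by means of rapidly increasing frequencies, a device that we take from Bourgain \cite{Bo1}. That products of conditional expectations behave badly in infinite dimensions goes back at least to Jessen's example on strong differentiation \cite{Je}. The point here is that this behaviour occurs along the straight segments of a single vector field with arbitrarily small Lipschitz constant.

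\medskip
{\bf Organization of paper.} Section \ref{sec2} introduces triangular vector fields and their symmetries. In Section \ref{sec3} we state the key Proposition \ref{product} and deduce the Main Theorem and Theorem \ref{halo}. Proposition \ref{product} is proved in Section \ref{sec4}, Theorem \ref{implies} in Section \ref{sec5}, and Theorem \ref{gauss} in Section \ref{sec6}.

\section{Triangular vector fields and their symmetries}\label{sec2}

Write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. Tori carry their Haar probability measure.

\begin{defi}
A bounded Borel map $u=(u_1,\dots,u_m):\T^m\to\R^m$ is \emph{triangular} if each $u_j$ depends only on $z_1,\dots,z_{j-1}$. In particular $u_1$ is constant. For a Borel function $r:\T^m\to(0,\infty)$ we put
\begin{equation}
A^u_rf(z):=\frac1{2r(z)}\int_{-r(z)}^{r(z)}f(z+tu(z))\,dt .
\end{equation}
\end{defi}

For triangular $u$ and each $t$, the map $z\mapsto z+tu(z)$ preserves measure. To see this, integrate in $z_m$ first, then in $z_{m-1}$, and so on.

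We will use two symmetries. The first is the change of speed: $A^u_r$ is unchanged if $u(z)$ is multiplied, and $r(z)$ divided, by the same positive number.

The second is the dilation of each coordinate separately. For one-variable fields in the plane this is the anisotropic scaling discussed in \cite{BT} and \cite{Guo}. For triangular fields it can be applied to one coordinate after another, and it makes the Lipschitz constant as small as we wish.

\begin{lem}\label{rescale}
Let $u$ be a smooth triangular field on $\T^m$ with $u_1=1$, let $0<r\le1/2$ be Borel, and let $\epsilon>0$. There is a smooth unit vector field $v$ on $\R^m$ with $\Lip(v)\le\epsilon$ and the following properties.

i) For every continuous $f\ge0$ on $\T^m$ and $1<p<\infty$,
\[
\|A^u_rf\|_{p}\le\|M_v\|_{L^p\to L^p}\|f\|_p,\qquad
\|A^u_rf\|_{p,\infty}\le\|M_v\|_{L^p\to L^{p,\infty}}\|f\|_p .
\]

ii) For every nonempty open $F\subset\T^m$, the supremum of $|\{M_v\one_U>1/2\}|/|U|$ over nonempty bounded open sets $U\subset\R^m$ is at least $|\{A^u_r\one_F>1/2\}|/|F|$.
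\end{lem}

\noindent{\bf Proof.} We may assume $\epsilon\le1$. For positive integers $\Lambda_1=1,\Lambda_2,\dots,\Lambda_m$ put
\[
\pi(x):=(\Lambda_jx_j\bmod1)_{j\le m},\qquad V_j(x):=\Lambda_j^{-1}u_j(\pi(x)).
\]
Then
\begin{equation}\label{conj}
\pi(x+tV(x))=\pi(x)+tu(\pi(x)).
\end{equation}
The function $u_j\circ\pi$ involves only $\Lambda_1,\dots,\Lambda_{j-1}$. So we can choose $\Lambda_2,\Lambda_3,\dots$ in turn such that $|V_j|$ and $|\nabla V_j|$ are at most $\epsilon2^{-j}$ for $j\ge2$. Then $1\le|V|\le2$ and $\Lip(V)\le\epsilon$.

Let $v=V/|V|$. The radial projection is $1$-Lipschitz outside the open unit ball, so $\Lip(v)\le\epsilon$. Since $r|V|\le1$, \eqref{conj} and the change of speed give
\[
M_v(f\circ\pi)\ge(A^u_rf)\circ\pi
\]
for every Borel $f\ge0$. For a positive integer $R$, this remains true on $[-R,R]^m$ if $f\circ\pi$ is cut off to $(-R-1,R+1)^m$. For continuous $f$, the cut-off function has majorants in $C_c^\infty$ with almost the same $L^p$ norm. The map $\pi$ preserves measure on every unit cube. Both claims follow by letting $R\to\infty$. $\Box$

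\section{Strategy of the proof of the Main Theorem}\label{sec3}

For a function $\Phi$ on $\T^K$ and $0\le k\le K$, let $\E_k\Phi$ be obtained by integrating out the variables $\theta_{k+1},\dots,\theta_K$. For $\Phi\ge0$ let
\[
\Phi^*:=\max_{0\le k\le K}\E_k\Phi
\]
be its martingale maximal function. The heart of the paper is the following statement, in which the dimension $m$ is unrelated to $K$.

\begin{prop}\label{product}
Let $\Phi$ be continuous on $\T^K$ with $0\le a\le\Phi\le b$. Let $1\le p<\infty$, $0<\delta<\|\Phi^*\|_p$ and $m\ge1$. Then there are, on $\T^m$, a smooth triangular field $u$ with $u_1=1$, a Borel function $r$ taking finitely many values in $(0,1/2]$, and a continuous function $f$ with $a^m\le f\le b^m$, such that
\begin{equation}\label{prodbounds}
\|f\|_p<(\|\Phi\|_p+\delta)^m,\qquad\|A^u_rf\|_p>(\|\Phi^*\|_p-\delta)^m .
\end{equation}
\end{prop}

We apply it to two choices of $\Phi$. The first expresses the classical fact that the constant in Doob's inequality is sharp. We include a proof in the form that we need.

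\begin{lem}\label{doob}
Let $1<p<\infty$ and $A_1<p/(p-1)$. There are $K$ and a continuous $\Phi\ge1$ on $\T^K$ with $\|\Phi^*\|_p>A_1\|\Phi\|_p$.
\end{lem}

\noindent{\bf Proof.} Let $J\subset\T$ be an arc of length $q\in(0,1)$. For an infinite sequence $\theta=(\theta_1,\theta_2,\dots)$, let $\nu(\theta)$ be the number of consecutive initial terms lying in $J$. For $1<\beta<q^{-1/p}$ the function $\Phi_\infty=\beta^\nu$ belongs to $L^p$. On the set $\{\nu=k\}$ we have
\[
\E_k\Phi_\infty=\beta^k\int\beta^\nu=\frac{1-q}{1-q\beta}\,\Phi_\infty .
\]
As $\beta\to q^{-1/p}$ and then $q\to1$, the last fraction tends to $p/(p-1)$. Fix $q$ and $\beta$ for which it exceeds $A_1$.

The functions $\Phi_K=\beta^{\min(\nu,K)}$ live on $\T^K$ and increase to $\Phi_\infty$, and $\Phi_K^*$ increases to $\sup_k\E_k\Phi_\infty$. Hence $\|\Phi_K^*\|_p>A_1\|\Phi_K\|_p$ for large $K$. Since $\|\Phi^*-\Psi^*\|_p\le(K+1)\|\Phi-\Psi\|_p$, this inequality survives a small mollification. $\Box$

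\medskip
\noindent{\bf Proof of the Main Theorem, assuming Proposition \ref{product} and Theorem \ref{implies}.}
Fix $A<A_1<p/(p-1)$. Take $\Phi$ from Lemma \ref{doob}, let $b=\max\Phi$, and choose $\delta>0$ with
\[
\|\Phi^*\|_p-\delta\ge A_1(\|\Phi\|_p+\delta).
\]
For any $n\ge1$, Proposition \ref{product} gives $u,r,f$ on $\T^n$ such that $g:=A^u_rf$ satisfies
\[
\|g\|_p\ge A_1^n\|f\|_p,\qquad1\le g\le b^n .
\]
Let $v$ be the field of Lemma \ref{rescale}. Then $\|M_v\|_{L^p\to L^p}\ge A_1^n$, and \eqref{strong} follows by letting $A_1\to p/(p-1)$.

For the weak type bound, note that $\|g\|_{p,\infty}\ge1$, and so
\[
\|g\|_p^p=1+\int_1^{b^n}p\lambda^{p-1}|\{g>\lambda\}|\,d\lambda\le(1+pn\log b)\,\|g\|_{p,\infty}^p .
\]
Therefore
\begin{equation}\label{weak}
\|M_v\|_{L^p\to L^{p,\infty}}\ge(1+pn\log b)^{-1/p}A_1^n\ge c(p,A)A^n .
\end{equation}
This is the bound for $Z_p$. To bound $S_p(n,\epsilon)$, apply \eqref{weak} in dimension $n-1$ with $\epsilon/2$ in place of $\epsilon$, and then use Theorem \ref{implies}. $\Box$

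\medskip
The second choice of $\Phi$ produces a very small set that fills most of a segment through most points.

\begin{lem}\label{small}
Let $m\ge1$ and $0<\eta\le1/2$. There are $u$ and $r$ as in Proposition \ref{product} and an open set $F\subset\T^m$ such that
\begin{equation}
|F|\le2e^{-\eta m/2},\qquad\int_{\T^m}A^u_r\one_{F^c}\le6m\eta^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Take $K=1$, and let $1-\Phi$ be the tent function of height $1$ over an arc of length $2\eta$. Then $\int\Phi=1-\eta$ and $\Phi^*=\max(\Phi,1-\eta)$, so $\int\Phi^*\ge1-2\eta^2$. Proposition \ref{product} with $p=1$ and $\delta=\eta^2$ gives $0\le f\le1$ with
\[
\int f\le(1-\eta/2)^m\le e^{-\eta m/2},\qquad\int A^u_rf\ge(1-3\eta^2)^m\ge1-3m\eta^2 .
\]
Let $F=\{f>1/2\}$, and use $\one_F\le2f$ and $\one_{F^c}\le2(1-f)$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{halo}.} Apply Lemma \ref{small} with $m=n$ and $\eta=(24n)^{-1/2}$. Then $\int A^u_r\one_{F^c}\le1/4$, so $A^u_r\one_F>1/2$ on a set of measure at least $1/2$. On the other hand,
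\[
|F|\le2e^{-\sqrt{n/96}}<2e^{-\sqrt n/10}.
\]
The claim follows from Lemma \ref{rescale} ii). $\Box$

\section{Products of martingale maximal functions: proof of Proposition \ref{product}}\label{sec4}

For a function $\Psi$ on $\T^K$ and a positive integer $L$, define a function on $\T$ by
\[
\Psi_L(z):=\Psi(Lz,L^2z,\dots,L^Kz).
\]
We also fix the scales
\[
\rho_k:=L^{-k-1/2},\qquad0\le k\le K.
\]
When $z$ moves by about $\rho_k$, the first $k$ arguments of $\Psi$ hardly move, while the others run around the circle many times. The next lemma makes this precise.

\begin{lem}\label{freeze}
Let $\Psi$ be continuous on $\T^K$, let $G\in L^1(\R)$, and let $0\le k\le K$. As $L\to\infty$, we have $\int_\T\Psi_L\to\int_{\T^K}\Psi$ and
\begin{equation}\label{freezeeq}
\sup_{z\in\T}\Big|\int_\R\Psi_L(z+\rho_k\tau)G(\tau)\,d\tau-(\E_k\Psi)_L(z)\int_\R G\Big|\to0 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} All terms are bounded by a multiple of $\|\Psi\|_\infty$, uniformly in $L$. So it suffices to consider characters $\Psi(\theta)=e(\ell\cdot\theta)$ with $\ell\in\Z^K$. If $\ell\ne0$, then $\sum_i\ell_iL^i\ne0$ for large $L$. This gives the first claim.

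For the second claim, write
\[
\Psi_L(z+\rho_k\tau)=\Psi_L(z)\,e(\omega_L\tau),\qquad\omega_L=L^{-k-1/2}\sum_{i=1}^K\ell_iL^i .
\]
If $\ell_i=0$ for all $i>k$, then $\E_k\Psi=\Psi$ and $\omega_L\to0$, and \eqref{freezeeq} follows by dominated convergence. Otherwise $\E_k\Psi=0$ and $|\omega_L|\to\infty$, and \eqref{freezeeq} follows from the Riemann--Lebesgue lemma. $\Box$

\medskip
We first prove the proposition with a Borel triangular field, by induction on $m$. The induction starts on the one-point space $\T^0$, with $f=1$ and $r=1/2$, where both norms in \eqref{prodbounds} equal $1$.

Suppose that $u',r',f'$ have been constructed on $\T^{m-1}$. We add a new \emph{first} coordinate and write $z=(z_1,z')$. Let $k(z_1)$ be the least $k$ for which
\[
(\E_k\Phi)_L(z_1)=(\Phi^*)_L(z_1),
\]
and put $\rho(z_1):=\rho_{k(z_1)}$. Define
\begin{equation}\label{step}
u(z):=\Big(1,\frac{u'(z')}{\rho(z_1)}\Big),\qquad r(z):=\rho(z_1)\,r'(z'),\qquad f(z):=\Phi_L(z_1)f'(z').
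\end{equation}
The field $u$ is triangular and $r$ takes finitely many values in $(0,1/2]$. The function $f$ is continuous and lies between $a^m$ and $b^m$.

The factor $1/\rho(z_1)$ in \eqref{step} is the essential point. The first coordinate selects the order of magnitude of the radius. The remaining coordinates are sped up so that they do not notice this selection. Indeed, the substitution $t=\rho(z_1)\tau$ gives
\begin{equation}\label{subst}
A^u_rf(z)=\int_\R\Phi_L\big(z_1+\rho(z_1)\tau\big)\,G_{z'}(\tau)\,d\tau,
\end{equation}
where
\[
G_{z'}(\tau):=\frac{\one_{\{|\tau|<r'(z')\}}}{2r'(z')}\,f'(z'+\tau u'(z')).
\]
The function $G_{z'}$ depends neither on $z_1$ nor on $L$, and $\int G_{z'}=A^{u'}_{r'}f'(z')$.

Apply Lemma \ref{freeze} for each of the $K+1$ values of $k$. For every fixed $z'$ we obtain
\[
\sup_{z_1}\big|A^u_rf(z_1,z')-(\Phi^*)_L(z_1)\,A^{u'}_{r'}f'(z')\big|\to0\qquad(L\to\infty).
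\]
The left hand side is at most $2b^m$, so the difference also tends to $0$ in $L^p(\T^m)$. The first claim of Lemma \ref{freeze}, applied to the continuous functions $\Phi^p$ and $(\Phi^*)^p$, now yields
\[
\|f\|_p\to\|\Phi\|_p\|f'\|_p,\qquad\|A^u_rf\|_p\to\|\Phi^*\|_p\|A^{u'}_{r'}f'\|_p .
\]
Hence \eqref{prodbounds} holds for large $L$, which closes the induction.

It remains to make $u$ smooth. Mollify each $u_j$ in the variables on which it depends. This produces smooth triangular fields $u^{(i)}$ with first component $1$ that converge to $u$ almost everywhere. Since $f$ is continuous, $A^{u^{(i)}}_rf\to A^u_rf$ almost everywhere and boundedly. The inequalities \eqref{prodbounds} are strict, so they hold for $u^{(i)}$ when $i$ is large. $\Box$

\section{From the Hilbert transform to the maximal function: proof of Theorem \ref{implies}}\label{sec5}

We combine two known mechanisms. Modulated Hilbert transforms dominate averages, and a modulation can be produced by motion in an extra coordinate. The latter is the Coifman--El Kohen observation recalled in Section 1.

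Every $|f|$ with $f\in C_c^\infty$ has smooth compactly supported majorants of almost the same norm. So it suffices to consider $0\le f\in C_c^\infty(\R^n)$. For $N\in\R$ put
\[
C_Nf(x):=\mathrm{p.v.}\int_{-1}^1f(x+tv(x))\,e^{iNt}\,\frac{dt}t .
\]
This is a continuous function of $x$.

\begin{lem}\label{dominate}
We have $M_vf(x)\le\sup_{N\in\R}|C_Nf(x)|$ for all $x$.
\end{lem}

\noindent{\bf Proof.} Let $\varphi$ be the standard Gaussian density on $\R$. Then
\[
\int N\sin(Nt)\varphi(N)\,dN=te^{-t^2/2},\qquad\int|N|\varphi(N)\,dN=\sqrt{2/\pi}.
\]
Since $f$ is real, the imaginary part of $C_Nf(x)$ is the absolutely convergent integral of $f(x+tv(x))\sin(Nt)/t$. For $0<r\le1$, Fubini's theorem therefore gives
\begin{align*}
\int N\varphi(N)\,\mathrm{Im}\,C_{N/r}f(x)\,dN&=\frac1r\int_{-1}^1f(x+tv(x))\,e^{-t^2/(2r^2)}\,dt\\
&\ge\frac2{\sqrt e}\cdot\frac1{2r}\int_{-r}^rf(x+tv(x))\,dt .
\end{align*}
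The lemma follows because $\sqrt{2/\pi}<2/\sqrt e$. $\Box$

\medskip
Fix $\lambda>0$, $\delta>0$ and a compact set $Y\subset\{M_vf>\lambda\}$. By Lemma \ref{dominate}, finitely many open sets $\{|C_{N_i}f|>\lambda\}$ cover $Y$. Choose disjoint compact sets
\[
Y_i\subset Y\cap\{|C_{N_i}f|>\lambda\}
\]
whose union $Y'$ has measure at least $|Y|-\delta$. Choose a real function $N\in C_c^\infty(\R^n)$ that equals $N_i$ on $Y_i$. Then
\begin{equation}\label{linear}
\min_{x\in Y'}|C_{N(x)}f(x)|>\lambda .
\end{equation}

For large $\Lambda$, define a unit vector field on $\R^n\times\R$ by
\[
w(x,y):=\big(s(x)v(x),\,N(x)/\Lambda\big),\qquad s(x):=\sqrt{1-N(x)^2/\Lambda^2}.
\]
It is smooth if $v$ is. As $\Lambda\to\infty$, we have $s\to1$ and $N/\Lambda\to0$ in $C^1$. Hence $\Lip(w)\le\epsilon$ for large $\Lambda$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-R-1,R+1]$ and supported in $[-R-2,R+2]$. Put
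\[
\tilde f(x,y):=f(x)\chi(y)e^{i\Lambda y}.
\]
For $|y|\le R$ we have
\[
H_w\tilde f(x,y)=e^{i\Lambda y}\,\mathrm{p.v.}\int_{-1}^1f(x+ts(x)v(x))\,e^{iN(x)t}\,\frac{dt}t .
\]
The last integral differs from $C_{N(x)}f(x)$ by at most $2\|\nabla f\|_\infty\|1-s\|_\infty$. By \eqref{linear}, we can fix $\Lambda$, independently of $R$, so that $|H_w\tilde f|>\lambda$ on $Y'\times[-R,R]$. Consequently
\[
\lambda^p(|Y|-\delta)\,2R\le S_p(n+1,\epsilon)^p\,\|f\|_p^p\,(2R+4).
\]
Let $R\to\infty$, then $\delta\to0$, and take the supremum over $Y$. $\Box$

\section{Infinite dimensions: proof of Theorem \ref{gauss}}\label{sec6}

We first construct the example on an infinite-dimensional torus, without regard to the size of the vector field. We then transfer it to $X$.

\subsection{The example on the torus}

Let $\delta=\epsilon/3$ and $\delta_j=\delta2^{-j}$ for $j\ge1$. Apply Lemma \ref{small} with $\eta=m^{-2/3}$ and $m=m_j$ large. Then multiply the field by $2^j$ and divide the radius by $2^j$. We obtain a smooth triangular field $u^j$ on $\T^{m_j}$, an open set $F_j$, and a finitely valued Borel function $0<r_j\le2^{-j}$ such that
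\begin{equation}\label{block}
|F_j|\le\delta_j,\qquad\int A^{u^j}_{r_j}\one_{F_j^c}\le\delta_j .
\end{equation}
Since $r_j$ takes finitely many values, there is a smooth function $N_j$ on $\T^{m_j}$ that equals $1/(4r_j)$ outside a set of measure $\delta_j$.

Let $\Omega=\prod_{j\ge1}(\T^{m_j}\times\T)$, with points $z=(z^1,y_1,z^2,y_2,\dots)$, and let
\[
u(z):=\big(u^1(z^1),N_1(z^1),u^2(z^2),N_2(z^2),\dots\big).
\]
Each component of $u$ is a smooth function of the preceding coordinates. We regard $r_j$ as a function on $\Omega$ and define $A^u_{r_j}$ as before. Put
\begin{align*}
F&:=\{z:z^j\in F_j\text{ for some }j\},\\
B_j&:=\{z:z^j\notin F_j\}\cup\bigcup_{i>j}\{z:z^i\in F_i\}.
\end{align*}
The set $F$ is open, and $|F|\le\delta$.

For $i>j$, the radius $r_j$ does not depend on $z^i$, and the maps $z^i\mapsto z^i+tu^i(z^i)$ preserve measure. Together with \eqref{block} this gives
\[
\int_\Omega A^u_{r_j}\one_{B_j}\le\delta_j+\sum_{i>j}|F_i|\le2\delta_j .
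\]
These bounds are summable in $j$. Hence, using also the Borel--Cantelli lemma, almost every $z\in\Omega$ satisfies
\begin{equation}\label{good}
A^u_{r_j}\one_{B_j}(z)\to0,\qquad N_j(z^j)=\frac1{4r_j(z)}\ \text{ for all large }j.
\end{equation}
The complement of $B_j$ is contained in $F$. So for such $z$,
\begin{equation}\label{conci}
A^u_{r_j}\one_F(z)\to1 .
\end{equation}

Next, define $h(z):=e(y_j)$ if $j$ is the largest index with $z^j\in F_j$. Define $h(z):=0$ if there is no such index. Then $h$ is Borel, $|h|\le1$, and $h(z)=e(y_j)$ outside $B_j$.

Let $z$ satisfy \eqref{good}, let $j$ be large, and write $r=r_j(z)$. The coordinate $y_j$ of $z+tu(z)$ equals $y_j+t/(4r)$. Therefore
\[
\Big|\int_{r/2<|t|<r}h(z+tu(z))\,\frac{dt}t-e(y_j)\int_{r/2<|t|<r}e\Big(\frac t{4r}\Big)\frac{dt}t\Big|\le8A^u_{r_j}\one_{B_j}(z).
\]
The second integral equals $2i\int_{1/2}^1\sin(\pi\tau/2)\,d\tau/\tau$. It has modulus at least $1$, because $\sin(\pi\tau/2)\ge\tau$ on $[0,1]$. Thus for almost every $z$,
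\begin{equation}\label{concii}
\liminf_{j\to\infty}\Big|\int_{r_j(z)/2<|t|<r_j(z)}h(z+tu(z))\,\frac{dt}t\Big|\ge1 .
\end{equation}

\begin{rem}
All the maps $z\mapsto z+tu(z)$ preserve the measure of $\Omega$. So the averages of any integrable function over $|t|<r$ converge to it in $L^1(\Omega)$ as $r\to0$. The failure of pointwise convergence in \eqref{conci} is therefore not caused by segments running inside a null set.
\end{rem}

\subsection{Transfer to the Hilbert space}

Relabel the coordinates of $\Omega$ as $z_1,z_2,\dots$ and the components of $u$ as $u_1,u_2,\dots$, keeping their order. Choose an orthonormal basis $e_0,e_1,\dots$ of $X$ consisting of eigenvectors of the covariance of $\gamma$. The coordinates $x_0,x_1,\dots$ are then independent Gaussian variables with variances $\sigma_k^2>0$.

For positive numbers $\Lambda_1,\Lambda_2,\dots$ define a continuous map $\pi:X\to\Omega$ and a vector field $V$ by
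\[
\pi(x):=(\Lambda_kx_k\bmod1)_{k\ge1},\qquad V(x):=e_0+\sum_{k\ge1}\Lambda_k^{-1}u_k(\pi(x))\,e_k .
\]
Since $u_k\circ\pi$ involves only $\Lambda_1,\dots,\Lambda_{k-1}$, we can choose the $\Lambda_k$ in turn so large that the following two conditions hold.

\smallskip
a) The function $\Lambda_k^{-1}u_k\circ\pi$ and its derivatives of order at most $k$ have norm at most $\epsilon2^{-k}$.

\smallskip
b) The law of $\Lambda_kx_k\bmod1$ has density at most $1+2^{-k}$. This is possible because its Fourier coefficient at $\ell$ has modulus $\exp(-2\pi^2\sigma_k^2\Lambda_k^2\ell^2)$.

\smallskip
By a), $V$ is $C^\infty$, $|V|\ge1$ and $\Lip(V)\le\epsilon$. So $v:=V/|V|$ is a $C^\infty$ unit vector field with $\Lip(v)\le\epsilon$.

By b) and independence, the image of $\gamma$ under $\pi$ is at most $\prod_k(1+2^{-k})<3$ times the Haar measure of $\Omega$. Hence the open set $U:=\pi^{-1}(F)$ has $\gamma(U)<3\delta=\epsilon$. For the same reason, \eqref{conci} and \eqref{concii} hold at $z=\pi(x)$ for $\gamma$-almost every $x$.

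Let $f:=h\circ\pi$. As in \eqref{conj},
\[
\pi\big(x+t|V(x)|\,v(x)\big)=\pi(x)+tu(\pi(x)).
\]
Consider the radii $|V(x)|\,r_j(\pi(x))$, which tend to $0$. Along these radii, \eqref{conci} gives assertion i) of Theorem \ref{gauss}. Along the same radii, \eqref{concii} shows that the truncated integrals in ii) violate the Cauchy criterion. $\Box$

\end{document}
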